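# Optimal quickest change detection in hidden Markov models, up to a vanishing error

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite-state hidden Markov models (HMMs) we determine the smallest achievable detection delay, up to an additive $o(1)$, under the criteria of Shiryaev, Pollak and Lorden. In each case the optimum is attained by multiplying the threshold by an index $L$ of the current filters. The Bayesian rule is within $O(\alpha)$ of the exact optimum at false-alarm probability $\alpha$. The classical constant-threshold rules are not optimal at this precision: at equal delay, their false-alarm rate can exceed the optimum by an arbitrarily large factor.

## 1. Previous results and what is new

For i.i.d. data the basic problems are solved. Shiryaev (1963) found the Bayes rule. Moustakides (1986) proved CUSUM optimal for Lorden's criterion. Pollak (1985) solved his minimax problem up to $o(1)$; see also Tartakovsky–Pollak–Polunchenko (2012).

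For dependent data, the results I know are of three kinds.

* **First-order optimality:** Lai (1998), Fuh (2003), Tartakovsky–Veeravalli (2005), the source paper of Fuh and Tartakovsky, Tartakovsky (2017), and Pergamenchtchikov–Tartakovsky (2018). The error is $o(|\log\alpha|)$, which cannot distinguish rules whose false-alarm rates differ by a constant factor.
* **Finer expansions for particular rules:** Fuh (2004) and the source paper.
* **Dynamic programming descriptions of the Bayes rule:** Yakir (1994) for observed chains, where the threshold depends on the state, and Dayanik–Goulding (2009) for hidden chains. These leave the rule and its delay implicit.

This paper finds the optimum over *all* stopping rules up to $o(1)$, rules that attain it, and the price of a constant threshold.

As I recall them, Fuh (2004) asserts Pollak-type optimality and Ford–James–Molloy (2023) assert exact Bayes optimality for constant-threshold rules in HMMs. Theorem 3 shows that constant thresholds are not optimal in general, even up to $o(1)$. All attributions are from memory, and I could not compare hypotheses with those two papers.

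I borrow the following ideas:

* filter stability by Birkhoff contraction (Atar–Zeitouni, Le Gland–Mevel);
* Gittins indices and Lorden's $L$-numbers;
* renewal theory through harmonic functions (Choquet–Deny, Feller, Kesten), and its nonlinear version (Woodroofe, Lai–Siegmund);
* weighted-delay bounds and head starts (Moustakides, Pollak, Polunchenko, Tartakovsky);
* representation by expected suprema (Bank–El Karoui, Föllmer–Knispel, El Karoui–Meziou).

I believe Moustakides has also suggested state-dependent CUSUM barriers for Markov data.

## 2. Model and theorems

### 2.1 Model

Regime $j=0$ holds before the change and $j=1$ after it. Each regime is given by nonnegative square matrices $M_j(y)$:
$$P(X_n=x',\,Y_n\in dy\mid X_{n-1}=x,\text{ past})=M_j(y)(x,x')\,\lambda(dy).$$
Vectors are rows, $|z|$ is the $\ell^1$ norm, and $\bar z=z/|z|$. Put $M_j^{k:n}=M_j(Y_k)\cdots M_j(Y_n)$. If $X_0\sim z$, the observations have law $P_z^j$, with density $|zM_j^{1:n}|$. For any vector $r\ge0$ write $E^j_r=\sum_x r(x)E^j_x$.

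**Standing assumptions.** The measure $\lambda$ is finite. There are an integer $m\ge1$ and a finite function $\ell\ge1$ in $L^2(\lambda)$ such that:

* **(H1)** the row sums of $M_j(y)$ lie in $[e^{-\ell(y)},1]$;
* **(H2)** any two rows of $M_j(y_1)\cdots M_j(y_m)$ are entrywise within a factor $\exp\sum_i\ell(y_i)$;
* **(H3)** the Kullback–Leibler rate $K$ of regime 1 relative to regime 0 is positive.

For an ordinary HMM, take $\lambda$ to be the sum of the emission laws. Then (H1) and (H2) hold whenever both hidden chains are irreducible and aperiodic, and the log-ratios of the emission densities are square integrable under each emission law. They also hold for observed finite chains with positive transitions.

Let $p_n=\overline{p_0M_0^{1:n}}$ and $P_\infty=P^0_{p_0}$. Under $P_k$, the first $k-1$ observations follow $P_\infty$. Given these, the rest follow $P^1_{h_{k-1}}$. Two conventions for $h_n$, $n\ge1$, are allowed:

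* **(A)** $h_n=p_nH$ for a stochastic matrix $H$. With $H=I$ the hidden state survives the change.
* **(B)** $h_n=\overline{h_0M_1^{1:n}}$. This gives the product likelihood ratio of the source paper. It includes observed Markov chains and i.i.d. post-change data.

Rules may use independent randomisation, which is included in $\mathcal F_0$. The three problems are as follows.

* **Bayes.** With $P(\nu=k)=\rho(1-\rho)^{k-1}$, minimise $\mathrm{ADD}=E(T-\nu+1\mid T\ge\nu)$ subject to $\mathrm{PFA}=P(T<\nu)\le\alpha$.
* **Pollak.** Minimise $\mathrm{SADD}=\sup_kE_k(T-k+1\mid T\ge k)$ subject to $E_\infty T\ge\gamma$.
* **Lorden.** Minimise $\mathrm{WADD}=\sup_k\operatorname{ess\,sup}E_k[(T-k+1)^+\mid\mathcal F_{k-1}]$ subject to $E_\infty T\ge\gamma$.

Our ADD exceeds that of the source by 1. In the two minimax problems set $\rho=0$. In all cases put
$$\beta=1-\rho,\qquad \delta=-\log\beta,\qquad \mu=K+\delta.$$

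### 2.2 The rules

The detector's state is $s_n=(p_n,h_n,r_n)$, where
$$r_{n+1}=\frac{(r_n+u_nh_n)M_1(Y_{n+1})}{\beta\,|p_nM_0(Y_{n+1})|},\qquad u_n=u(s_n),\quad R_n=|r_n|,\quad q_n=\bar r_n .$$
Set $q=h$ when $r=0$. We use two weights $u$.

* **(S)** $u\equiv1$. For $\rho>0$ and $r_0=0$, $\rho R_n$ is the posterior odds of a change. For $\rho=0$, $R_n$ is the Shiryaev–Roberts statistic.
* **(C)** $u=(e^{g(p,h)}-R)^+$ with $g$ continuous. Here $\rho=0$, convention (B) holds, and $r=Rh$. This is CUSUM with reflecting barrier $g$. Ordinary CUSUM has $g=0$.

For a pair of probability vectors $w=(p,q)$, define
$$W_n=\big(\overline{pM_0^{1:n}},\overline{qM_1^{1:n}}\big),\qquad S_n=S_n^w=\log\frac{|qM_1^{1:n}|}{|pM_0^{1:n}|}+n\delta .$$
Write $\mathsf P_w,\mathsf E_w$ for $P_q^1,E^1_q$. The **index** is
$$\boxed{L(w)=\sup_{\tau\ge1}\frac{1-\mathsf E_we^{-S_\tau}}{\mathsf E_w\tau}}$$
where $\tau$ ranges over integrable stopping times. It does not depend on $\alpha$ or $\gamma$. For a continuous function $b$, put
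$$T_A^b=\inf\{n\ge1:R_n\ge Ae^{b(p_n,q_n)}\}.$$
The classical rules have $b=0$. Our rule $T_A^*$ has $b=b^*:=\log L$.

### 2.3 The constants

The existence of everything in this subsection is proved below. Let
$$\Delta(w)=\lim_n(\mathsf E_wS_n-n\mu),\qquad \Phi(s)=\lim_n\big(E_1[\log R_n\mid s_0=s]-n\mu\big).$$
Take the two-sided stationary version of $(W_n,S_n-S_{n-1})$ in regime 1, with $S_0=0$. Put $U_n=S_n-b(W_n)$ and $\xi=(U_0-\sup_{n<0}U_n)^+$. Define
$$\kappa_b=\frac{E[\xi^2/2+\xi\,(b+\Delta)(W_0)]}{\mu},\qquad \zeta_b=\frac{E[e^{-b(W_0)}(1-e^{-\xi})]}{\mu},$$
$$\Gamma(b)=\kappa_b+\log\zeta_b,\qquad \Gamma^*=\Gamma(b^*).$$

For $\rho=0$, let $\pi$ be the invariant law of $s_n$ under $P_\infty$, for the weight in use. Let $g^*$ be the continuous function constructed in Lemma 9, which satisfies
$$\mathsf E_w\sup_{n\ge0}\{g^*(W_n)-S_n\}=-\Delta(w).\tag{1}$$

Finally, with spr denoting spectral radius, set
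$$\chi(y_1,\dots,y_n)=\log\frac{\operatorname{spr}(M_1(y_1)\cdots M_1(y_n))}{\operatorname{spr}(M_0(y_1)\cdots M_0(y_n))}+n\delta .$$

**(NL)** There is no $d>0$ such that $\chi\in d\mathbb Z$ for every $n$ and $\lambda^n$-almost every word.

For i.i.d. data this is the usual non-arithmetic condition.

### 2.4 Results

**Theorem 1 (the Bayes rule).** Let $\rho>0$ and use (S) with $r_0=0$. Condition (NL) is not needed.

1. There is a constant $B$ such that, for every $A>B$, an exact minimiser $T^{\rm opt}$ of $E(T-\nu)^++\rho A\,\mathrm{PFA}(T)$ satisfies $T^*_{A-B}\le T^{\rm opt}\le T_A^*$.
2. For small $\alpha$, one can choose $A$ and randomise ties so that $\mathrm{PFA}(T_A^*)=\alpha$. Then
$$\mathrm{ADD}(T_A^*)=\inf_{\mathrm{PFA}(T)\le\alpha}\mathrm{ADD}(T)+O(\alpha).$$

**Theorem 2 (the optimal delays).** Assume (NL), and let $\alpha\to0$ and $\gamma\to\infty$.

(a) With weight (S) and $r_0=0$,
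$$\inf\mathrm{ADD}=\frac1\mu\Big[\log\frac1{\rho\alpha}+\Gamma^*-\sum_{j\ge0}\rho\beta^jE_\infty\Phi(s_j)\Big]+o(1).$$
This is attained by $T_A^*$ with $A\sim1/(\rho\mu\alpha)$.

(b) With weight (S),
$$\inf\mathrm{SADD}=\frac1K\big[\log\gamma+\Gamma^*-\pi(\Phi)\big]+o(1).$$
This is attained by $T_A^*$ with $r_0=\sqrt A\,h_0$ and $A\sim\gamma/K$.

(c) Under convention (B), with weight (C) and $g=g^*$,
$$\inf\mathrm{WADD}=\frac1K\big[\log\gamma+\Gamma^*+\log\pi(u)\big]+o(1).$$
This is attained by $T_A^*$ with $r_0=0$ and $A\sim\gamma\,\pi(u)/K$.

In each case, the delay of $T_A^b$ at its own false-alarm level is given by the same formula with $\Gamma(b)$ in place of $\Gamma^*$.

**Theorem 3 (the price of a constant threshold).** Assume (NL) and let $G=\Gamma(0)-\Gamma^*$.

1. We have $0\le G\le\log(\max L/\min L)$. The excess delay of Shiryaev's rule tends to $G/\mu$. Equivalently, at equal delay its PFA is asymptotically $e^G$ times the optimum.
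2. For $\rho=0$, the excess WADD of ordinary CUSUM is at least $G/K+o(1)$. So is the excess SADD of the Shiryaev–Roberts rule with any independent head start of mean $o(A)$.
3. For every $M$ there is a two-state HMM, with positive transitions and positive emission densities, for which $G>M$ for all sufficiently small $\rho\ge0$.

## 3. Basic estimates

Constants $c,C>0$ never depend on $A$, on time or on initial states. Write $a=\log A$.

Under every law we use, the conditional law of $Y_{n+1}$ given the past is at most $\lambda$. Also $|S_{n+1}-S_n|\le\ell(Y_{n+1})+\delta$. Both weights are continuous and satisfy
$$0\le u\le C,\qquad r+uh\ge ch.\tag{2}$$
Iterating the recursion gives, for $n\ge i$,
$$r_n=\frac{r_iM_1^{i+1:n}}{\beta^{n-i}|p_iM_0^{i+1:n}|}+\sum_{j=i}^{n-1}u_jt_{j,n},\qquad t_{j,n}=\frac{h_jM_1^{j+1:n}}{\beta^{n-j}|p_jM_0^{j+1:n}|}.\tag{3}$$
Hence, for $\mathcal F_n$-measurable $Z\ge0$,
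$$E_\infty[\beta^nR_nZ]=E^1_{r_0}Z+\sum_{j<n}\beta^jE_{j+1}[u_jZ].\tag{4}$$
Likewise, for a $\mathsf P_w$-a.s. finite stopping time $\tau$,
$$\mathsf E_we^{-S_\tau}=E_p^0[\beta^\tau;\tau<\infty].\tag{5}$$

We use two standard facts about Markov optimal stopping with nonnegative costs. The value satisfies Bellman's equation. It is optimal to stop on first entering the set where the value equals the stopping cost.

**Lemma 1 (forgetting).** There are functions $\theta_{i,n}$ of $Y_{i+1},Y_{i+2},\dots$, nonincreasing in $n$, with
$$\theta_{i,0}=4\sum_{k=1}^m\ell(Y_{i+k}),\qquad E\theta_{i,n}\le Ce^{-cn},$$
and with the following property. Start two regime-$j$ filters arbitrarily at time $i$, and let $z,z'$ be their values at time $i+n$. Then
$$|z-z'|\le\theta_{i,n},\qquad \sup_k\Big|\log\frac{|zM_j^{i+n+1:k}|}{|z'M_j^{i+n+1:k}|}\Big|\le\theta_{i,n}.$$
If $n\ge m$, then also $z\le e^{\theta_{i,n}}z'$.

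*Proof.* Take $i=0$. Let $c_k$ be the sum of $\ell$ over the $k$th block of $m$ observations. By (H2), the product over that block has image of diameter at most $2c_k$ in Hilbert's projective metric. Birkhoff's theorem says that image diameter $D$ gives contraction coefficient at most $\tanh(D/4)$. Single factors do not expand the metric.

Probability vectors at distance $d$ satisfy $z\le e^dz'$ and $|z-z'|\le2d$. Thus
$$\theta_{0,n}=4c_1\prod_{2\le k\le n/m}\tanh(c_k/2)$$
works for $n\ge m$. It also works for $n<m$, because by (H1) the steps up to time $m$ contribute at most $c_1$ to the log-ratio. By Jensen's inequality, each tanh factor has conditional mean at most $\tanh(\frac m2\int\ell\,d\lambda)<1$. ∎

**Lemma 2.**

(a) The chain $W_n$ has a unique invariant law. The rate $K$ exists, the limit defining $\Delta$ is uniform, and $\Delta$ is continuous. The process $S_n+\Delta(W_n)-n\mu$ is a $\mathsf P_w$-martingale. In particular $\mathsf E_w\Delta(W_n)\to0$ uniformly.

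(b) $\mathsf E_we^{-S_n/2}\le Ce^{-cn}$.

(c) For all $w$, all initial laws $z$ and all $P_z^1$-integrable stopping times $\tau$,
$$|E_z^1S^w_\tau-\mu E_z^1\tau|\le C,\qquad E_z^1\#\{n:S_n^w\le x\}\le C(1+x^+).$$

*Proof.* (a) Integrating (H2) gives Doeblin's condition for each hidden chain. So the law of $X_n$ converges exponentially fast, uniformly in the initial law.

Consider $S_{n+1}-S_n$, or a Lipschitz function of $W_n$. Restarting the filters from a fixed point at time $\lfloor n/2\rfloor$ changes its mean by $O(e^{-cn})$, by Lemma 1. After the restart, the mean depends on $w$ only through the law of $X_{\lfloor n/2\rfloor}$, linearly and with bounded coefficients. So its oscillation in $w$ is $O(e^{-cn})$.

The chain $W_n$ is Feller on a compact space, so it has an invariant law. The oscillation bound gives uniqueness of this law and uniform convergence of the continuous functions $\mathsf E_wS_n-n\mu$. The Markov property gives the martingale.

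(b) Chebyshev's inequality for this martingale gives $\mathsf P_w(S_n<n\mu/2)\le C/n$. Since $\mathsf E_we^{-S_n}\le1$, Cauchy–Schwarz gives $\sup_w\mathsf E_we^{-S_n/2}\to0$. This sequence is submultiplicative, so it decays exponentially.

(c) With $w'=(p,z)$ we have $\sup_n|S_n^w-S_n^{w'}|\le\theta_{0,0}$. The first claim follows by optional stopping. The count is at most
$$1+(x^++\theta_{0,0})/c+\#\{n:S_n^{w'}\le cn\}.$$
For small $c$, the last term has bounded mean by (b). ∎

**Lemma 3.** Let $Z_n$ be $S_n^w$ or $\log(1+R_n)$, under any $P_z^1$. The expected number of visits of $Z_n$ to a unit interval is at most $C$. There is a fixed decreasing integrable function $\varphi$ on $[0,\infty)$ such that, if $1\le\tau<\infty$ and $Z_n\le a'$ for all $n<\tau$, then
$$P_z^1(Z_\tau>a'+x)\le\varphi(x).$$

*Proof.* By (2) and (3), $Z_{n+i}-Z_n\ge S_i^{w'}-C$. Here $w'$ is $\mathcal F_n$-measurable and $S^{w'}$ is computed from the observations after time $n$. Apply Lemma 2(c) at the first visit to the interval.

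Also $Z_{n+1}-Z_n\le\ell(Y_{n+1})+C$. Splitting according to the unit interval containing $Z_{\tau-1}$ gives the bound with $\varphi(x)=C\sum_{i\ge0}\lambda(\ell+C>x+i)$. This is integrable because $\ell\in L^2(\lambda)$. ∎

Define
$$\sigma(x)=\inf\{n\ge1:S_n\ge x\},\qquad \tau^b(a)=\inf\{n\ge0:S_n-b(W_n)\ge a\},$$
$$V(w,a)=\inf_{\tau\ge0}\mathsf E_w[\tau+e^{a-S_\tau}].$$

**Lemma 4.** The index $L$ is Lipschitz, and $2L_-\le L\le1$ for some constant $L_->0$. Its supremum may be restricted to $\tau\le\sigma_0:=\sigma(-\log L_-)$. The infimum $V(w,a)$ is attained by $\tau^{b^*}(a)$.

*Proof.* The upper bound is clear, and $\tau=\sigma(1)$ gives the lower bound.

Let $L_-\le t<L(w)$ and suppose $\mathsf E_w[e^{-S_\tau}+t\tau]<1$. On $\{\tau>\sigma_0\}$ we have $e^{-S_{\sigma_0}}+t\sigma_0\le t\tau$. So $\tau\wedge\sigma_0$ satisfies the same inequality, which proves the restriction.

By Lemma 2(c), we may therefore take the supremum over the class $\{\tau\ge1:\max_xE_x^1\tau\le C\}$, which does not depend on $w$. By (5), the ratios in this class are uniformly Lipschitz in $w$.

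Finally, $V(w,a)=e^a$ exactly when $e^aL(w)\le1$. This identifies the optimal stopping set. ∎

## 4. Proof of Theorem 1

For any initial state $s$, (4) gives
$$J_s(T):=E_\infty\Big[\sum_{n<T}\beta^nR_n+A\beta^T\Big]=E_r^1T+AE_p^0\beta^T+I_s(T),$$
where $I_s(T)=\sum_{k\ge1}\beta^{k-1}E_k(T-k)^+$. For $r=0$, $\rho J_s$ is the Bayes risk in the theorem. Let $J^c(s)=\inf_{T\ge1}J_s(T)$ and $J^*=\min(A,J^c)$.

Put $w=(p,q)$ and $L=L(w)$. By (5) and $I_s\ge0$, every integrable $\tau\ge1$ has $J_s(\tau)\ge A+(R-AL)\mathsf E_w\tau$. If $R>0$, a nonintegrable $\tau$ has infinite cost. Thus
$$R\ge AL\ \Longrightarrow\ J^c(s)\ge A.\tag{6}$$

Conditioning at time $k-1$ and using Lemma 2(c),
$$E_k(\sigma_0-k)^+\le C(1+E_\infty|S_{k-1}|)\le Ck .$$
Hence $I_s(\tau)\le B_0$ for all $\tau\le\sigma_0$, with $B_0$ constant. Take such stopping times with ratio tending to $L$. They satisfy $1\le\mathsf E_w\tau\le C$, so
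$$R\le AL\ \Longrightarrow\ J^c(s)\le A+R-AL+B_0.\tag{7}$$
The optimal stopping set is $\{J^c\ge A\}$. So (6) and (7) prove part 1, with $B=B_0/L_-$.

Now let $T$ be $T_A^*$ with any treatment of ties. Telescope Bellman's equation $J^c(s)=R+\beta E_\infty J^*(s_1)$ and use (6) at time $T$:
$$J_{s_0}(T)-J^*(s_0)=E_\infty\sum_{n<T}\beta^n(J^c(s_n)-A)^+ .$$
For large $A$, (7) shows that for $n<T$,
$$(J^c(s_n)-A)^+\le \frac{B_0R_n}{L_-A}\,1\{L_-A\le R_n\le A\}.$$
By (4) and Lemma 3,
$$J_{s_0}(T)-J^*(s_0)\le\frac CA\sum_{k\ge1}\beta^{k-1}E_k\#\{n\ge k:L_-A\le R_n\le A\}\le\frac CA.\tag{8}$$

By (4), $\mathrm{PFA}(T)=E_\infty\beta^T\le C/A$. With $w=(p_0,h_0)$ we have $R_n\ge e^{S_n}$, so $T\le\sigma(a+1)$. Then (5), Lemma 3 and Jensen's inequality give $\mathrm{PFA}(T)\ge c/A$. The same comparison, started at time $\nu-1$, gives $D:=E(T-\nu)^+\le C(1+a)$.

The function $A\mapsto\mathrm{PFA}(T_A^*)$ is monotone and left-continuous. Its right limit is the PFA of the rule with strict inequality. So a coin toss between the two rules achieves any small $\alpha$, with $A\asymp1/\alpha$.

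If $T'$ has PFA $\alpha'\le\alpha$, then (8) gives
$$\mathrm{ADD}(T')-1\ge\frac{(D-C\alpha)+\rho A(\alpha-\alpha')}{(1-\alpha)+(\alpha-\alpha')}\ge\min\Big\{\frac{D-C\alpha}{1-\alpha},\,\rho A\Big\}.$$
For small $\alpha$ the minimum is the first term, which equals $\mathrm{ADD}(T)-1-O(\alpha)$. ∎

## 5. Renewal theory

Assume (NL) from now on. The filter chain need not be Harris recurrent, so we prove the required renewal theorem directly. Call $F$ *harmonic* if $F(w,a)=\mathsf E_wF(W_1,a-S_1)$.

**Lemma 5.** A bounded, uniformly continuous harmonic function is constant.

*Proof.* For almost every word, its pair of matrix products lies in the support of the image of $\lambda^n$. Fix such a word.

Apply the construction in Lemma 1 to its periodic repetition. The iterates of its action on $w$ converge uniformly to a fixed point $w^\circ$. The components of $w^\circ$ are left eigenvectors. Their eigenvalues are the spectral radii, because by Lemma 1 all initial vectors have the same growth rate. So the increment of $S$ over the word, started from $w^\circ$, is $\chi$.

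Fix $\varepsilon>0$. There are an integer $k$ and a neighbourhood of the matrix pair such that, from any start, $k+1$ consecutive blocks in this neighbourhood have two effects:

* $W$ is within $\varepsilon$ of $w^\circ$ after block $k$ and after block $k+1$;
* the increment of $S$ over the last block is within $\varepsilon$ of $\chi$.

Row sums are bounded below on a small neighbourhood, so this pattern has conditional probability bounded below. It therefore occurs infinitely often almost surely.

The bounded martingales $F(W_n,a-S_n)$ and $F(W_n,a-\chi-S_n)$ converge. Compare the first after block $k+1$ with the second after block $k$, and let $\varepsilon\to0$. Their limits agree, so $F(w,a)=F(w,a-\chi)$.

The periods of $F$ form a closed subgroup of $\mathbb R$, which by (NL) is all of $\mathbb R$. So $F=F(w)$. The martingale $F(W_n)$ must then converge to $F(w^\circ)$, and $F$ is constant. ∎

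Define $\mathcal H_b(f)=\mu^{-1}E\int_0^\xi f(W_0,y)\,dy$. Then $\kappa_b=\mathcal H_b(y+b+\Delta)$ and $\zeta_b=\mathcal H_b(e^{-y-b})$.

**Lemma 6.** For $0<\varepsilon\le1$,
$$\limsup_{a\to\infty}\sup_w\mathsf P_w(|U_n-a|\le\varepsilon\text{ for some }n)\le C\varepsilon.\tag{9}$$
Moreover, $\mathcal H_b$ is a probability law. With $\tau=\tau^b(a)$, the pair $(W_\tau,U_\tau-a)$ converges in law to $\mathcal H_b$ as $a\to\infty$, uniformly in $w$.

*Proof.* By Lemma 1, the maps $w\mapsto(W_n,S_n)$, $n\ge0$, are almost surely equicontinuous under each $P_x^1$. Also $q\mapsto P_q^1$ is Lipschitz in total variation. Call these two facts *stability*.

Choose a continuous $f$ with $1_{[-\varepsilon,\varepsilon]}\le f\le1_{[-2\varepsilon,2\varepsilon]}$, and put $F(w,a)=\mathsf E_w\sup_nf(U_n-a)$. By stability, $F$ is uniformly continuous. It is harmonic for large $a$. By Arzelà–Ascoli and Lemma 5, every sequence of translates with $a_i\to\infty$ has a subsequence converging locally uniformly to a constant. Lemma 3 gives $\int_{a_i}^{a_i+1}F(w,a)\,da\le C\varepsilon$, so the constant is at most $C\varepsilon$. This proves (9).

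Now let $f$ be bounded and Lipschitz, and put $F(w,a)=\mathsf E_wf(W_\tau,U_\tau-a)$. A perturbation of $(U_n-a)_n$ of size less than $\varepsilon$ changes $\tau$ only on the event in (9). So, by stability, the translates of $F$ are asymptotically equicontinuous. As before, $F(\cdot,a_i+\cdot)$ converges locally uniformly to a constant $F_\infty$ along some sequence $a_i\to\infty$.

For $a>a_i>\|b\|_\infty$ and $\sigma=\sigma(a-a_i)$, we have $\sigma\le\tau$ and
$$F(w,a)=\mathsf E_wF(W_\sigma,a-S_\sigma).$$
By Lemma 3, $a-S_\sigma-a_i$ is uniformly tight. Hence $F(w,a)\to F_\infty$ uniformly as $a\to\infty$.

To identify $F_\infty$, use the stationary version. It is ergodic because the invariant law is unique. Let $\bar U_n=\sup_{j\le n}U_j$ and $\xi_n=\bar U_n-\bar U_{n-1}$. Then $\bar U_n/n\to\mu$, and
$$\int_{\bar U_0}^{\bar U_n}f(W_{\tau^b(a)},U_{\tau^b(a)}-a)\,da=\sum_{i=1}^n\int_0^{\xi_i}f(W_i,y)\,dy .$$
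By the ergodic theorem and bounded convergence, the Cesàro limit in $a$ of $EF(W_0,a)$ is $\mathcal H_b(f)$. Thus $F_\infty=\mathcal H_b(f)$. Taking $f=1$ shows that $\mathcal H_b$ has mass one. ∎

Optional stopping and Lemmas 3 and 6 now give, uniformly in $w$,
$$\mu\mathsf E_w\tau^b(a)=a+\kappa_b-\Delta(w)+o(1),\qquad \mathsf E_we^{a-S_{\tau^b(a)}}\to\zeta_b.\tag{10}$$
Write $\kappa^*,\zeta^*$ for the constants at $b^*$. Since $\tau^b(a+t)$ competes in the problem defining $V(w,a)$,
$$\kappa^*+\mu\zeta^*\le\kappa_b+t+\mu\zeta_be^{-t}\qquad(t\in\mathbb R).$$
For $b=b^*$, the right side must be minimal at $t=0$, so $\mu\zeta^*=1$. Minimising over $t$ for general $b$ then gives
$$\zeta^*=1/\mu,\qquad \Gamma^*=\kappa^*-\log\mu=\min_b\Gamma(b).\tag{11}$$
In addition,
$$\mu V(w,a)=a+\kappa^*+1-\Delta(w)+o(1).\tag{12}$$

We next transfer (10) to the actual statistic. For $T=T_A^b$ started from $s$, with $A\ge1$, put
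$$d_A(s)=E_1T,\qquad e_A(s)=E_1[A/R_T].$$

**Lemma 7.**

(a) The limit defining $\Phi$ is uniform in $s$. The function $\Phi$ is continuous, and $\Phi(s)=\log(1+R)+O(1)$. Also $E_1\Delta(p_n,q_n)\to0$ uniformly.

(b) We have
$$a-\log(1+R)-C\le\mu d_A(s)\le(a-\log(1+R))^++C.$$
Moreover $e_A\le C$, and $e_A\ge c$ when $R\le Ae^{\|b\|_\infty}$.

(c) Uniformly as $A/(1+R)\to\infty$,
$$\mu d_A(s)=a+\kappa_b-\Phi(s)+o(1),\qquad e_A(s)\to\zeta_b .$$

*Proof.* Take $w=(p,h)$, so that $P_1=\mathsf P_w$. Put
$$\eta_n=\log R_n-S_n,\qquad \varepsilon_i=\sum_{j\ge i}e^{-S_j+\theta_{j,0}}.$$
By (2), (3) and Lemma 1,
$$\sup_{n\ge1}|\eta_n-\log(1+R)|\le C+\theta_{0,0}+\log(1+\varepsilon_1).\tag{13}$$

For small $c$, the variable $\Sigma=\sum_{j\ge0}e^{-S_j/2+cj}$ has bounded mean by Lemma 2(b). The variable $\Xi=\sup_j(\theta_{j,0}-cj)$ has tail at most $m\sum_j\lambda(4m\ell>x+cj)$, which is integrable over $x\ge0$. We have $\varepsilon_i\le C\Sigma^2e^{\Xi-ci}$. So the right side of (13) is uniformly integrable, and $\varepsilon_i\to0$ in probability uniformly in $s$.

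Since $R_n\ge ce^{S_n}$, the sum in (3) carries a fraction at most $C\varepsilon_i$ of $R_n$. Apply Lemma 1 to the other term in (3). When $C\varepsilon_i\le1/2$, this gives
$$\sup_{n\ge2i}\big(|\eta_n-\eta_{2i}|+|(p_n,q_n)-W_n|\big)\le C(\theta_{i,i}+\varepsilon_i).\tag{14}$$
Thus $\eta_n$ has a limit $\eta$, and $\sup_sE_1\sup_{n\ge i}|\eta_n-\eta|\to0$ as $i\to\infty$. Each $E_1\log R_n$ is continuous in $s$ by dominated convergence. With Lemma 2(a), this proves (a), and $\Phi(s)=E_1\eta+\Delta(w)$.

The time $T\le\sigma(a+C)$ is integrable. Optional stopping gives
$$\mu d_A(s)=E_1[\log R_T-\eta_T+\Delta(W_T)]-\Delta(w).\tag{15}$$
Part (b) follows from (13), (15) and Lemma 3 with $a'=\max\{\log(1+R),\,a+\|b\|_\infty+1\}$.

For (c), note that $T\to\infty$ in probability, so $E_1|\eta_T-\eta|\to0$. Fix $\varepsilon>0$. By (14) there is an $N$ such that, with probability at least $1-\varepsilon$,
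$$|\eta_n-\eta_N|+|b(p_n,q_n)-b(W_n)|\le\varepsilon\quad\text{for all }n\ge N.$$
On this event, $T$ is the first $n\ge N$ with $U_n\ge a-\eta_N$, unless $T<N$ or some $U_n$ with $n\ge N$ comes within $\varepsilon$ of that level.

Apply Lemma 6 conditionally on $\mathcal F_N$. The remaining distance $a-\log R_N$ tends to infinity in probability. Letting $\varepsilon\to0$ shows that $(W_T,\log R_T-a-b(W_T))$ converges in law to $\mathcal H_b$. Lemma 3 gives uniform integrability, and (15) finishes the proof. ∎

## 6. Proof of Theorem 2(a)

For $T=T_A^b$, (4) and Lemma 7 give
$$A\,\mathrm{PFA}(T)=\sum_{j\ge0}\beta^jE_\infty[e_A(s_j);T>j]\to\zeta_b/\rho$$
and
$$\mu\,\mathrm{ADD}(T)-a=\frac{\sum_j\rho\beta^jE_\infty[\mu d_A(s_j)-a;\,T>j]}{1-\mathrm{PFA}(T)}\to\kappa_b-\sum_j\rho\beta^jE_\infty\Phi(s_j).$$
Dominated convergence applies because $E_\infty\log(1+R_j)\le Cj$. Eliminating $a$ gives the formula with $\Gamma(b)$.

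The rule of Theorem 1(2) lies between $T_A^*$ and $T_{A+1}^*$. So the infimum has the same expansion with $b=b^*$. The asymptotic value of $A$ follows from (11). ∎

## 7. The minimax problems

In this section $\rho=0$ and $\mu=K$, and $u$ is either weight.

### 7.1 Behaviour before the change

If $E_\infty T<\infty$, define the occupation law
$$\pi_T(F)=\frac{E_\infty\sum_{n<T}F(s_n)}{E_\infty T}.$$

**Lemma 8.**

(a) $E_\infty\sqrt{R_n}\le Ce^{-cn}\sqrt{R_0}+C$.

(b) The chain $s_n$ has a unique invariant law $\pi$, and $\pi(u)>0$. The law of $s_n$ converges weakly to $\pi$, uniformly over bounded sets of initial states.

(c) Consider a sequence of rules and initial states with $(1+E\sqrt{R_0})/E_\infty T\to0$. Suppose $F_i\to F$ uniformly on bounded sets, $F$ is continuous, and $|F_i|\le C\log(2+R)$. Then $\pi_T(F_i)\to\pi(F)$ along the sequence.

*Proof.* (a) Use (3), subadditivity of the square root, and $E_p^0e^{S_n/2}=\mathsf E_we^{-S_n/2}\le Ce^{-cn}$.

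(b) The chain is Feller and tight, so it has an invariant law. In case (S), $r_n$ is the sum of the initial term and the $t_{j,n}$. In case (C), $R_n$ is the maximum of the initial term and the numbers $e^{g(p_j,h_j)}|t_{j,n}|$.

Let $i=\lfloor n/3\rfloor$. Define $s_n^\circ$ by restarting $(p,h)$ from a fixed value at time $i$ and keeping only the terms with $j\ge2i$. As in (a), the discarded terms vanish in probability. By Lemma 1, the retained terms change entrywise by factors that tend uniformly to 1 in probability. Hence $|s_n-s_n^\circ|\to0$ in probability, uniformly over bounded initial states.

The law of $s_n^\circ$ depends on the initial state only through the law of $X_i$, which forgets it. This proves convergence and uniqueness.

If $\pi(u)=0$, then in stationarity $R_n=R_0e^{S_n}\to0$ in probability. So $R=u=0$ almost surely, contradicting (2).

(c) Choose $N_0$ with $Ce^{-cN_0}\le1/4$ in (a). The function $\sum_{n<N_0}E_\infty[\sqrt{R_n}\mid s_0=s]$ is at most $C(1+\sqrt R)$. Its one-step drift is at most $C-\frac34\sqrt R$. Summing up to $T$ shows that $\pi_T(\sqrt R)$ is bounded.

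Let $P$ be the transition operator. For bounded continuous $f$,
$$|\pi_T(Pf-f)|\le2\|f\|_\infty/E_\infty T\to0.$$
So every weak limit of $\pi_T$ is invariant and equals $\pi$. The square-root bound supplies uniform integrability. ∎

### 7.2 A lower bound for every rule

Define the weighted delay
$$\mathcal D(T)=\frac{\sum_{j\ge0}E_{j+1}[u_j(T-j)^+]}{E_\infty\sum_{j<T}u_j}.$$
For weight (S), $\mathcal D\le\mathrm{SADD}$. For weight (C), $\mathcal D\le\mathrm{WADD}$. We prove that, uniformly over rules with $\gamma\le E_\infty T<\infty$,
$$K\mathcal D(T)\ge\log\gamma+\Gamma^*+\log\pi(u)-\frac{\pi(u\Phi)}{\pi(u)}+o(1).\tag{16}$$
A rule with infinite mean can first be truncated, which increases neither SADD nor WADD.

**Step 1: a verification inequality.** Compute the statistic from $r_0=0$. By (4), the numerator of $\mathcal D$ is $E_\infty\sum_{n<T}(R_n+u_n)$. Let
$$v(p,r)=\inf_\tau\{E_r^1\tau+AP_p^0(\tau<\infty)\}=R\,V((p,q),a-\log R),\qquad v(p,0)=0.$$
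Then $0\le v\le A$. Bellman's equation for $V$ and a change of measure give
$$v(p_n,r_n+u_nh_n)\le R_n+u_n+E_\infty[v(p_{n+1},r_{n+1})\mid\mathcal F_n].$$
Put $F_A(s)=K[v(p,r+uh)-v(p,r)]-ua$. Sum over $n<T$ and divide by $E_\infty T$ to get
$$(K\mathcal D(T)-a)\,\pi_T(u)\ge\pi_T(F_A)-KA/\gamma.\tag{17}$$

**Step 2: passage to the limit.** Let $\Psi(p,r)=R(\log R+\Delta(p,q))$, with $\Psi(p,0)=0$. Put $\psi(s)=\Psi(p,r+uh)-\Psi(p,r)$, a continuous function. By (12),
$$F_A\to u(\kappa^*+1)-\psi\quad\text{uniformly on bounded sets}.$$

Let $\tau_r$ be the optimal stopping time for $v(p,r)$. Using each optimiser in the other problem gives, for $R\ge1$,
$$uE_h^1\tau_{r+uh}\le v(p,r+uh)-v(p,r)\le uE_h^1\tau_r .$$
By Lemmas 2(c) and 3, $|F_A|\le C\log(2+R)$ for $R\ge1$. For $R\le1$ and large $A$, the same bound follows from uniform convergence. It therefore also holds for $\psi$.

Choose $A=\gamma\pi(u)/K$ in (17). Lemma 8(c) gives
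$$K\mathcal D(T)\ge a+\kappa^*-\pi(\psi)/\pi(u)+o(1).$$
In view of (11), it remains to prove $\pi(\psi)=\pi(u\Phi)$.

**Step 3: identification of the constant.** We compute $E_\infty\Psi(p_n,r_n)$ in two ways. The martingale of Lemma 2 gives
$$E_\infty[\Psi(p_{n+1},r_{n+1})\mid\mathcal F_n]=\Psi(p_n,r_n)+\psi(s_n)+K(R_n+u_n).$$
Since $E_\infty(R_n+u_n)=\sum_{j\le n}E_\infty u_j$, it follows that
$$E_\infty\Psi(p_n,r_n)=\sum_{j<n}E_\infty[\psi(s_j)+K(n-j)u_j].$$
On the other hand, (4) and Lemma 7(a) give
$$\begin{aligned}E_\infty\Psi(p_n,r_n)&=\sum_{j<n}E_{j+1}\big[u_j(\log R_n+\Delta(p_n,q_n))\big]\\&=\sum_{j<n}E_\infty[u_j\Phi(s_j)+K(n-j)u_j]+o(n).\end{aligned}$$
Subtract, divide by $n$, and apply Lemma 8(c) with $T=n$. This gives $\pi(\psi)=\pi(u\Phi)$ and proves (16).

### 7.3 The false-alarm rate of $T_A^b$

Let $T=T_A^b$, with an independent head start satisfying $ER_0=o(A)$. By (4),
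$$AP_\infty(T<\infty)=o(A)+E_\infty\sum_{j<T}u_je_A(s_j).\tag{18}$$
For $1\le j<T$ we have $e_A(s_j)\ge c$, so $E_\infty\sum_{j<T}u_j<\infty$. If $E_\infty T$ were infinite, Lemma 8(c) applied to $T\wedge N$ would make this sum infinite. So $E_\infty T<\infty$, and (18) gives $E_\infty T\ge cA$.

Lemma 8(c) now applies as $A\to\infty$. Since $\mathcal D(T)=\pi_T(ud_A)/\pi_T(u)$, Lemma 7 yields
$$E_\infty T\sim\frac A{\zeta_b\,\pi(u)},\qquad K\mathcal D(T)=a+\kappa_b-\frac{\pi(u\Phi)}{\pi(u)}+o(1).\tag{19}$$

### 7.4 Proof of Theorem 2(b)

Use weight (S) with $R_0=\sqrt A$. By (11), (16) and (19), it suffices to prove
$$K\,\mathrm{SADD}(T)=\sup_jE_\infty[Kd_A(s_j)\mid T>j]\le a+\kappa_b-\pi(\Phi)+o(1).\tag{20}$$

Let $x_j=E_\infty[\sqrt{R_j}\mid T>j]$. The process $R_n-n$ is a $P_\infty$-martingale. Doob's inequality and $\min(1,t)\le\sqrt t$ give
$$P_\infty(T\le j+N\mid T>j)\le C(x_j+\sqrt N)/\sqrt A.\tag{21}$$
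Combining this with Lemma 8(a),
$$x_{j+N}\le\frac{Ce^{-cN}x_j+C}{1-C(x_j+\sqrt N)/\sqrt A}$$
whenever the denominator is positive. For large $A$, induction in steps of $N_0$ gives $x_{iN_0}\le A^{1/4}$. Hence $x_j\le CA^{1/4}$ for all $j$.

So $R_j/A\to0$ in conditional probability, uniformly in $j$. The error in Lemma 7(c) is bounded on $\{T>j\}$, by Lemma 7(a,b). Therefore (20) reduces to
$$\liminf_{A\to\infty}\inf_jE_\infty[\Phi(s_j)\mid T>j]\ge\pi(\Phi).\tag{22}$$

The function $\Phi$ is bounded below and nondecreasing in $r$. Fix $M$ and $N$, and consider two cases.

* For $j<N$, the head start makes $\Phi(s_j)\to\infty$ in probability, while $P_\infty(T>j)\to1$.
* For $j\ge N$, we have $\Phi(s_j)\ge\Phi(s_j')\wedge M$, where $s_j'$ is obtained by resetting $r$ to zero at time $j-N$. By (21), conditioning on $T>j-N$ instead of $T>j$ changes the mean of this bounded variable by $o(1)$, uniformly in $j$. By Lemma 8(b), its conditional mean given $\mathcal F_{j-N}$ is uniformly close to $\pi(\Phi\wedge M)$ when $N$ is large.

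Letting $A$, then $N$, then $M$ tend to infinity proves (22). ∎

### 7.5 Proof of Theorem 2(c)

**Lemma 9.** Equation (1) has a continuous solution.

*Proof.* Let $D_n=-S_n-\Delta(W_n)$ and $D_\infty=-\infty$. Define
$$Q(w,x)=\sup_{1\le\tau\le\infty}\mathsf E_w[x\vee D_\tau].$$
This is convex and nondecreasing in $x$. Lemma 2(b) gives $\mathsf E_w(D_n-x)^+\le Ce^{-x/2-cn}$, which has three consequences:

* $x\le Q(w,x)\le x+Ce^{-x/2}$;
* $\mathsf E_w\sup_n(D_n-D_0)\le C_1$ for a constant $C_1$;
* $Q$ is continuous, being the locally uniform limit of the finite-horizon values, which are continuous by backward induction.

Choose $N$ with $K(N-1)\ge C_1$. Since $D_n+nK$ is a martingale, every $\tau\ge1$ satisfies
$$\begin{aligned}\mathsf E_w[x\vee D_\tau]&\le D_0-K\mathsf E_w(\tau\wedge N)+\sum_{n\le N}\mathsf E_w(x-D_n)^++C_1\mathsf P_w(\tau>N)\\&\le D_0-K+\sum_{n\le N}\mathsf E_w(x-D_n)^+ .\end{aligned}$$
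So $Q(w,x)<D_0=-\Delta(w)$ for all sufficiently negative $x$, uniformly in $w$. By convexity and $Q\ge x$, the equation $Q(w,x)=-\Delta(w)$ has a unique root $g^*(w)$. The roots are bounded and $Q$ is continuous, so $g^*$ is continuous.

We have $\max\{-\Delta(w),Q(w,x)\}=Q(w,x\vee g^*(w))$. Bellman's equation therefore reads
$$Q(w,x)=\mathsf E_w\big[Q(W_1,(x+S_1)\vee g^*(W_1))-S_1\big].$$
Put $\bar g_n=\max_{j\le n}(g^*(W_j)-S_j)$. Then $Q(W_n,\bar g_n+S_n)-S_n$ is a martingale starting at $-\Delta(w)$. It differs from $\bar g_n$ by at most $Ce^{-S_n/2}$. Hence $\mathsf E_w\bar g_n\to-\Delta(w)$, which is (1) by monotone convergence. ∎

For weight (C) with any continuous $g$ and $r_0=0$, put $\Phi_{\min}=\inf_j\operatorname{ess\,inf}\Phi(s_j)$. We claim that
$$K\,\mathrm{WADD}(T_A^b)=a+\kappa_b-\Phi_{\min}+o(1).\tag{23}$$
Indeed, $\mathrm{WADD}=\sup_j\operatorname{ess\,sup}d_A(s_j)1\{T>j\}$. The upper bound follows from Lemma 7(c) where $R_j\le\sqrt A$, and from Lemma 7(b) elsewhere. For the lower bound, fix $j$ such that $\Phi(s_j)<\Phi_{\min}+\varepsilon$ with positive probability. On this event $R_j$ is bounded. Since $P_\infty(T>j)\to1$, Lemma 7(c) applies.

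In case (C), the definition of $\Phi$ gives, with $w=(p,h)$,
$$\Phi(s)=\Delta(w)+\mathsf E_w\Big[\log R\vee\sup_{n\ge0}(g(W_n)-S_n)\Big].$$
For $g=g^*$, equation (1) shows that $\Phi\ge0$, with equality whenever $R\le e^{g^*(w)}$. Thus $\Phi_{\min}=0$ and $u\Phi\equiv0$. Now (19) and (23) give the claimed formula with $\Gamma(b)$. For $b=b^*$ it meets the lower bound (16). ∎

## 8. Proof of Theorem 3

**Parts 1 and 2.** By (11), $G\ge0$. Also
$$\tau^{b^*}(a-\max b^*)\le\tau^0(a)\le\tau^{b^*}(a-\min b^*).$$
By (5) and (10), $\kappa_0\le\kappa^*-\min b^*$ and $\zeta_0\le\zeta^*e^{\max b^*}$. This gives the upper bound on $G$.

The claim about Shiryaev's rule is Theorem 2(a). The claim about Shiryaev–Roberts follows from (19), Theorem 2(b) and $\mathrm{SADD}\ge\mathcal D$. For CUSUM, compare $b=0$ with $b=b^*$ in (19) and (23), keeping $g=0$.

**Part 3.** Consider a signal that is intermittently blocked. In both regimes, $X_n\in\{0,1\}$ flips with probability $\epsilon<1/2$. We observe two conditionally independent quantities:

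* a reading of $X_n$ that is wrong with probability $\iota$;
* a unit-variance Gaussian variable $N_n$, with mean $0$ before the change and mean $X_n$ after it.

For fixed $\epsilon$, (H1) and (H2) hold with $m=1$ and $\ell=|N_n|+C$, with $\lambda$ and $\ell$ independent of $\iota$. When the reading is 1, the one-letter function $\chi$ is continuous and nonconstant in $N_n$. So (NL) holds.

*The case $\iota=\rho=0$.* Here $W_n$ can be identified with $X_n$, and $S_n-S_{n-1}=X_n(N_n-\frac12)$. Thus
$$K=\tfrac14,\qquad \Delta(1)=-\Delta(0)=\frac{1-2\epsilon}{8\epsilon}.$$
For $b=0$, we have $\xi=0$ on $\{X_0=0\}$. So $\mathcal H_0$ is carried by state 1, and Jensen's inequality gives
$$\Gamma(0)\ge\Delta(1).$$

Now take $x=\log(1/\epsilon)$ and $b(p,q)=-x\,q(0)$, so that $U_n=S_n+x1\{X_n=0\}$. On $\{X_0=1\}$ we have $\xi\le|N_0|$. On $\{X_0=0\}$, $\xi$ vanishes outside the event $\mathcal B=\{X_{-1}=1,X_0=0\}$. This event has probability $\epsilon/2$, and $\xi\le x$ on it. Therefore, as $\epsilon\to0$,
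$$E\xi^2=O(1),\qquad \zeta_b\le1+4e^x\epsilon/2=3 .$$

Given $\mathcal B$, the values $-S_j$, read backwards in time, run through a random walk with $N(\frac12,1)$ steps that is independent of $X$. The number of steps taken before the first $j<0$ with $X_j=0$ is geometric with mean $1/\epsilon\gg x$. So, with probability tending to one, $S_j<-x$ at every $j<0$ with $X_j=0$. Hence $\sup_{j<0}U_j$ is tight, and $\xi/x\to1$ in conditional probability.

It follows that $\mathcal H_b$ gives state 0 the mass $4E[\xi;\mathcal B]=(2+o(1))\epsilon x$. Since $b\le0$,
$$\Gamma(b)\le\Delta(1)-(2+o(1))\,\epsilon x\,\frac{1-2\epsilon}{4\epsilon}+O(1).$$
Consequently,
$$\Gamma(0)-\Gamma(b)\ge\big(\tfrac12+o(1)\big)\log(1/\epsilon).$$
Fix $\epsilon$ so that this difference exceeds $M$.

*Hiding the state.* We show that, for fixed continuous $b$, $\Gamma(b)$ is continuous at $(\iota,\rho)=(0,0)$.

The estimates in Lemmas 1 and 2(a) are uniform in $\iota$, and finite-time expectations are jointly continuous in $(\iota,\rho,w)$. So $\mu$ converges, and $\Delta$ converges uniformly. In particular, (H3) and Lemma 2(b) hold uniformly near $(0,0)$.

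Couple the stationary processes using the same $X_n$ and $N_n$, flipping a reading when an independent uniform variable is below $\iota$. As $(\iota,\rho)\to(0,0)$, each fixed reading is eventually correct. The predicted state probabilities are at least $\epsilon$. So each $W_n$ and each increment of $S$ converges almost surely.

By Lemma 2(b), $\sup_{j<0}U_j$ is attained in a bounded window with uniformly high probability. Thus $\xi$ converges in probability, and it is dominated by $|N_0|+C$. Hence $\kappa_b$ and $\zeta_b$ converge.

Therefore $G\ge\Gamma(0)-\Gamma(b)>M$ for some $\iota>0$ and all sufficiently small $\rho\ge0$. ∎

## 9. Scope

The assumptions cover the Bernoulli and Gaussian models in Examples 1 and 2 of the source paper, provided $K>0$. They do not cover its Example 3, which has unbounded autoregressive feedback. The Bayesian results are for geometric priors. Lorden's problem is solved under convention (B), and the other two problems under both conventions. The functions $L$ and $g^*$ are defined by stopping problems that do not involve the false-alarm level; I do not claim closed forms for them.
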